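\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{xspace}
\usepackage[hidelinks]{hyperref}

\newcommand{\name}{\textsc{VetoSortition}\xspace}
\newcommand{\layered}{\textsc{LayeredMatching}\xspace}
\newcommand{\pluveto}{\textsc{PluralityVeto}\xspace}
\newcommand{\fgc}{\textsc{FairGreedyCapture}\xspace}
\newcommand{\cost}{\mathsf{cost}}
\newcommand{\score}{\mathsf{score}}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{result}{Contribution}

\title{\name and the Optimal \\ Ex-Post Metric Distortion of Fair Panels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In metric sortition, $n$ agents lie in a metric space, and a panel of $k$ of them is drawn by a lottery that gives everybody the same chance.
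The panel later chooses, among alternatives unknown at the time of the draw, the one closest to its members in total.
The ex-post distortion of the lottery is the worst ratio, over all panels that can be drawn, between the population's cost for the panel's choice and its cost for the best alternative.
Caragiannis, Micha and Peters showed that ex-post distortion 127 is achievable for $k \geq 3$, while the known lower bound is 5.

We close this gap. Our main tool is a short procedure, \name, which adapts the \pluveto rule of Kizilkaya and Kempe.
Every agent starts with $k$ points. In each of $k$ rounds, every agent takes one point from the farthest agent who has any left, and seat $j$ goes to someone who lost a point in round $j$.
This procedure needs only the agents' rankings of one another, and it has ex-post distortion at most $5+8/(k-2)$.
Combining it with a variant based on maximum-weight matchings, and proving a matching lower bound, we show that the optimal ex-post distortion of a fair lottery is exactly $5+4/(k-2)$ for every $k \geq 3$.

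The bound for \name holds however the seats are assigned within the rounds.
We use this freedom to obtain, in addition, either nearly optimal expected distortion or a constant-factor core guarantee.
\end{abstract}

\section{Introduction}
\label{sec:intro}

When a population is too large to deliberate, it can hand a decision to a few members chosen by lot.
This practice, called \emph{sortition}, filled most public offices in ancient Athens and is used today to form citizens' assemblies \cite{FGGHP21}.
Much of its legitimacy comes from \emph{fairness}: every member of the population is equally likely to serve.
However, an assembly is drawn only once, and the population has to live with the decision of the panel that was actually drawn.
It is little comfort that another draw would have done better.

Caragiannis, Micha and Peters \cite{CMP24} made this concern precise using \emph{metric distortion} \cite{ABEPS18}.
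Agents and alternatives are points of a metric space, and an agent's cost for an alternative is her distance from it.
A panel of $k$ agents is selected using only the distances among agents, since the alternatives are not yet on the table.
The panel then adopts an alternative of minimum total cost to its own members.
The \emph{distortion} of the panel is the population's cost for that alternative, divided by the population's cost for the best one.
A lottery can be judged by the expectation of this ratio, its \emph{ex-ante} distortion, or by the maximum over all panels it may produce, its \emph{ex-post} distortion.
(Section~\ref{sec:model} has the definitions.)

Ex ante, a uniformly random panel of size logarithmic in the number of alternatives is nearly optimal \cite{CMP24}.
Ex post, it can be very bad, because the draw may consist entirely of outliers.
Fairness forbids us to exclude the outliers, so they have to be kept from serving together.
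Caragiannis et al.\ proved that the \fgc lottery of Ebadian and Micha \cite{EM24} does this well enough to have ex-post distortion at most 127 for all $k \geq 3$ \cite[Theorem~9]{CMP24}.
They also showed that no deterministic selection can beat 5 in large populations, a bound that carries over to the ex-post distortion of lotteries.
To our knowledge, these are the best bounds to date.

\bigskip

We determine the optimal ex-post distortion of fair sortition for every panel size. It is $5+4/(k-2)$.

\bigskip

Our starting point is the \pluveto rule of Kizilkaya and Kempe \cite{KK22}.
There, candidates hold points, and the voters successively cancel a point of their least preferred candidate still in the race.
The analysis rests on two observations: a voter likes every surviving candidate at least as much as the one she vetoes, and the vetoes use up the points exactly.
Kizilkaya and Kempe apply the first observation to the last survivor, and they note that the rule removes extreme points first when the voters are themselves the candidates.
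Sortition cannot discard the vetoed agents, but it can use the \emph{times} at which they are vetoed.

In \name, every agent holds $k$ points, and there are $k$ rounds in which every agent casts one veto.
The $j^{\text{th}}$ seat is given to an agent who received a veto in round $j$.
Since all agents receive the same number of vetoes, this can be done fairly.
The holder of seat $j$ survived round $j-1$, so the vetoes of that round bound everybody's distance to her.
Only the holder of the first seat has no such certificate, and one member out of $k$ cannot pull the decision far.
Section~\ref{sec:veto} turns this outline into a proof.

\begin{result}
\name is fair, uses only the agents' rankings of one another, and has ex-post distortion at most $5+8/(k-2)$ for all $k \geq 3$.
\end{result}

The bound is 13 for $k=3$ and 6 for $k=10$, and it converges to the lower bound of 5.
In Section~\ref{sec:exact}, we also determine the lower-order term.
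A finer form of the bound above is already good enough when $n \leq k^2$.
For larger populations, we seat agents in pairs, taken from a maximum-weight matching, so that an outlier always comes with a counterweight.

\begin{result}
For every $k \geq 3$, the optimal ex-post distortion of a fair selection algorithm is exactly $5+4/(k-2)$, and it is attained in polynomial time. For $k \leq 2$, no finite bound is possible.
\end{result}

Finally, \fgc has two other merits: nearly optimal ex-ante distortion \cite{CMP24}, and proportional representation in the sense of an approximate core \cite{EM24}.
Section~\ref{sec:more} shows that either can be combined with the bound for \name. In the next statement, $m$ is the number of alternatives.

\begin{result}
There is a fair lottery with ex-post distortion at most $5+8/(k-2)$ and ex-ante distortion $1+O(\sqrt{\log m / k})$.
There is also a fair lottery with the same ex-post bound whose panels all lie in the $\frac{3+\sqrt{17}}{2}$-core.
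\end{result}

\paragraph{Other Related Work}
Anshelevich et al.\ \cite{ABEPS18} introduced metric distortion for voting rules, and Gkatzelis, Halpern and Shah \cite{GHS20} showed that the optimum for deterministic rules is 3.
\pluveto gave a short proof of this fact.
It is related to Moulin's proportional veto principle \cite{Mou81}, and our rounds resemble the simultaneous version of the rule in \cite{KK23}.
Veto processes have since been applied to proportional clustering \cite{KP25} and to randomized voting \cite{Fra26,Ye26}.

Algorithmic work on sortition has studied selection probabilities under quotas \cite{FGGHP21}, and lotteries that draw uniformly from a published list of panels \cite{FKP21}.
Both of our main algorithms have the latter form, with a list of $n$ panels.
Ebadian et al.\ \cite{EKMPS22} proposed to measure representation in a metric space.
The core for centers in a metric space is due to Chen et al.\ \cite{CFLM19}; see \cite{EM24,KP24} for fair lotteries, and \cite{CDO26} for the optimal factor when fairness is not required.
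These works concern how close agents are to the panel, whereas we are concerned with the panel's decision.

Two further ingredients of our proofs are classical.
Charging the item taken from one group to the average of the preceding group is the rounding idea of Shmoys and Tardos \cite{ST93}.
Maximum-weight matchings are a standard lower bound on the cost of a median; see, e.g., Fekete and Meijer \cite{FM00}.

\section{Preliminaries}
\label{sec:model}

An \emph{instance} consists of a set $N$ of $n$ \emph{agents}, a set $C$ of $m$ \emph{alternatives}, and a pseudo-metric $d$ on $N \cup C$.
For $S \subseteq N$ and $x \in C$, we write $\cost_S(x) = \sum_{u \in S} d(u,x)$, and we abbreviate $\cost(x) = \cost_N(x)$.
A \emph{panel} is a set of $k \leq n$ distinct agents.
An alternative $c$ is a \emph{decision} of the panel $P$ if it minimizes $\cost_P$.
Our upper bounds hold for every decision, and our lower bound uses no ties.

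\subsection{Distortion of Sortition}

A \emph{selection algorithm} receives $k$ and the restriction of $d$ to $N$, and returns a random panel.
It is \emph{fair} if each agent belongs to the panel with probability exactly $k/n$.
Its \emph{ex-post distortion} for panel size $k$ is the least $\rho$ such that
\[
\cost(c) \;\leq\; \rho \cdot \min_{a \in C} \cost(a)
\]
for every instance, every panel returned with positive probability, and every decision $c$ of that panel.
The \emph{ex-ante distortion} is defined likewise, with the expectation of $\cost(c)$ on the left.

\subsection{Seat Graphs}

A \emph{seat graph} is a bipartite multigraph between the \emph{seats} $1, \ldots, k$ and the agents, in which every seat has degree $n$ and every agent has degree $k$.
A panel \emph{fits} the seat graph if its members can be listed as $p_1, \ldots, p_k$ with $p_j$ adjacent to seat $j$.
Seat graphs give fair lotteries, by the following consequence of K\H{o}nig's theorem.

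\begin{lemma}
\label{lem:konig}
Given a seat graph, one can compute in polynomial time a list of $n$ panels that fit it, such that every agent belongs to exactly $k$ of them.
\end{lemma}

\begin{proof}
The maximum degree is $n$, so the edges can be properly colored with $n$ colors in polynomial time \cite{Kon16}.
Every seat sees each color once, so each color class matches the $k$ seats to $k$ distinct agents.
Every agent sees $k$ different colors.
\end{proof}

\section{Distortion $5+O(1/k)$ via \name}
\label{sec:veto}

\name is shown as Algorithm~\ref{alg:veto}.
The only question it asks an agent is which member of a given set is farthest from her, and she may break ties in any way.
For $k=1$, the veto phase is \pluveto with the agents as candidates.

\begin{algorithm}[h]
\caption{\name}
\label{alg:veto}
\textbf{Input:} Each agent's ranking of $N$ by distance, and the panel size $k$ \\
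\textbf{Output:} A random panel
\smallskip
\hrule
\smallskip
\begin{algorithmic}[1]
\State \textbf{set} $\score(u) = k$ for all $u \in N$, and let $G$ be the empty graph on seats and agents
\For{$j = 1, \ldots, k$}
  \For{each $u \in N$, in any order}
    \State $b_j(u) = $ an agent farthest from $u$ among those with positive score
    \State \textbf{subtract} 1 from $\score(b_j(u))$, and \textbf{add} an edge between seat $j$ and $b_j(u)$ to $G$
  \EndFor
\EndFor
\State \textbf{return} a uniformly random one of the $n$ panels that Lemma~\ref{lem:konig} gives for $G$
\end{algorithmic}
\end{algorithm}

There are $nk$ points and $nk$ vetoes, so there is always someone to veto, and each agent is vetoed exactly $k$ times.
Hence $G$ is a seat graph, and \name is fair.
We call any panel that fits $G$ a \emph{veto panel}.

\begin{theorem}
\label{thm:veto}
Let $n \geq k \geq 3$. If $c$ is a decision of a veto panel, then for every alternative $a$,
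\[
\cost(c) \;\leq\; \left( \frac{5k-2}{k-2} - \frac{2k(3k-2)}{(k-2)(n+k-2)} \right) \cost(a).
\]
In particular, the ex-post distortion of \name is at most $5+8/(k-2)$.
\end{theorem}

\begin{proof}
Let the panel be $P = \{p_1, \ldots, p_k\}$, where $p_j$ was vetoed in round $j$.
Put $Q = P \setminus \{p_1\}$ and $U = N \setminus P$.
For $j \geq 2$, the score of $p_j$ is positive throughout round $j-1$.
Thus every agent $u$ has
\[
d(u,p_j) \;\leq\; d(u,b_{j-1}(u)) \;\leq\; d(u,a) + d(b_{j-1}(u),a).
\]
We sum this over $u \in U$ and $j \geq 2$. Since nobody is vetoed more than $k$ times,
\begin{equation}
\label{eq:veto}
H \;:=\; \sum_{u \in U} \sum_{p \in Q} d(u,p) \;\leq\; (k-1)\,\cost_U(a) + k\,\cost(a).
\end{equation}

First, we show that $Q$ is close to $a$.
Summing $d(p,a) \leq d(p,u) + d(u,a)$ over $u \in U$ and $p \in Q$ gives
$(n-k)\,\cost_Q(a) \leq H + (k-1)\,\cost_U(a)$.
By \eqref{eq:veto} and $\cost_U(a) \leq \cost(a) - \cost_Q(a)$, this implies
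\begin{equation}
\label{eq:Qa}
(n+k-2)\,\cost_Q(a) \;\leq\; (3k-2)\,\cost(a).
\end{equation}

Next, we show that $Q$ is close to $c$.
We have $\cost_P(c) \leq \cost_P(a)$ and $d(p_1,a) - d(p_1,c) \leq d(a,c)$, so $\cost_Q(c) \leq \cost_Q(a) + d(a,c)$.
The triangle inequality also gives $(k-1)\,d(a,c) \leq \cost_Q(a) + \cost_Q(c)$. Eliminating $d(a,c)$,
\begin{equation}
\label{eq:Qc}
(k-2)\,\cost_Q(c) \;\leq\; k\,\cost_Q(a).
\end{equation}

Finally, summing $d(u,c) \leq d(u,p) + d(p,c)$ gives $(k-1)\,\cost_U(c) \leq H + (n-k)\,\cost_Q(c)$.
We add the inequality $(k-1)\,\cost_P(c) \leq (k-1)\,\cost_P(a)$, and then use \eqref{eq:veto}, \eqref{eq:Qc} and \eqref{eq:Qa}:
\begin{align*}
(k-1)\,\cost(c)
&\;\leq\; (2k-1)\,\cost(a) + (n-k)\,\cost_Q(c) \\
&\;\leq\; \left( 2k-1 + \frac{k(3k-2)}{k-2} \cdot \frac{n-k}{n+k-2} \right) \cost(a).
\end{align*}
The claim follows because $\frac{n-k}{n+k-2} = 1 - \frac{2(k-1)}{n+k-2}$ and $(2k-1)(k-2) + k(3k-2) = (5k-2)(k-1)$.
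\end{proof}

\section{The Exact Optimum via \layered}
\label{sec:exact}

We first show what fairness costs.
The instance below takes the equidistant population that underlies the lower bound of 5 in \cite{CMP24}, and adds one outlier.

\begin{theorem}
\label{thm:lower}
Every fair selection algorithm has ex-post distortion at least $5+4/(k-2)$ if $k \geq 3$, and unbounded ex-post distortion if $k \leq 2$.
This holds already with two alternatives.
\end{theorem}

\begin{proof}
Fix $y \geq 1$ with $(k-2)y < 3k-2$, and let $n > k$.
One agent $o$ is at distance $y+1$ from all others, and the others are at distance 2 from each other.
By fairness, some panel $P$ containing $o$ is returned with positive probability.
Let $Q = P \setminus \{o\}$ and $U = N \setminus P$.

We now add the alternatives $a$ and $c$.
Join $a$ to every agent of $U$ by an edge of length 1.
Join $c$ to $o$ by an edge of length 1, and to every agent of $Q$ by an edge of length $y$.
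Take shortest-path distances.
A path between two agents through $a$ has length at least 2 if it avoids $o$, and at least $y+1$ otherwise; the same holds for paths through $c$.
So the distances among agents are unchanged, and the new distances are:
\[
\begin{array}{c|ccc}
  & u \in U & p \in Q & o \\ \hline
a & 1 & 3 & y+2 \\
c & y+2 & y & 1
\end{array}
\]
By the choice of $y$, we have $\cost_P(c) = (k-1)y + 1 < 3(k-1) + y + 2 = \cost_P(a)$, so the panel decides on $c$.
However, $\cost(c) \geq (n-k)(y+2)$ and $\cost(a) = n + 2k + y - 1$.
Letting $n \to \infty$ shows that the ex-post distortion is at least $y+2$.
For $k \geq 3$, we can let $y$ approach $\frac{3k-2}{k-2} = 3 + \frac{4}{k-2}$. For $k \leq 2$, every $y \geq 1$ is allowed.
\end{proof}

The rest of this section proves that the bound is attained.

\begin{theorem}
\label{thm:exact}
For every $k \geq 3$, there is a fair polynomial-time selection algorithm with ex-post distortion at most $5+4/(k-2)$.
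\end{theorem}

The proof of Theorem~\ref{thm:veto} allowed the first member to favor $c$ over $a$ by the full distance $d(a,c)$.
To limit her influence, we seat her together with an agent who lies on the opposite side of the population.
As before, every agent contributes $k$ units, and units are cancelled against faraway units.
The difference is that the cancellations are now mutual, and are chosen to maximize their total length.

Let $h = \lfloor k/2 \rfloor$, and make $k$ \emph{copies} of every agent, all at her location.
Among the matchings with exactly $hn$ edges on these $nk$ copies, let $M$ be one of maximum total length, where $e = \{u,v\}$ has length $\ell(e) = d(u,v)$.
We call the edges of $M$ \emph{pairs}.
We sort them from longest to shortest, and cut the sorted list into \emph{layers} $M_1, \ldots, M_h$ of $n$ pairs each.
If $k$ is odd, the $n$ unmatched copies are called \emph{singles}, and they form one more layer $M_0$.
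A \emph{layered panel} consists of one element of each layer, subject to its $k$ copies belonging to distinct agents.

\begin{algorithm}[h]
\caption{\layered}
\label{alg:layered}
\textbf{Input:} The distances on $N$, and a panel size $k \geq 3$ with $k^2 < n$ \\
\textbf{Output:} A random panel
\smallskip
\hrule
\smallskip
\begin{algorithmic}[1]
\State \textbf{compute} $M$ so that no pair consists of two copies of one agent, and \textbf{form} the layers
\State \textbf{create} $n$ empty panels
\For{each layer}
  \State \textbf{give} one element of the layer to each panel, so that no panel gets two copies of one agent
\EndFor
\State \textbf{return} a uniformly random one of the $n$ panels
\end{algorithmic}
\end{algorithm}

The following lemma bounds the distortion. Its proof is a longer calculation, which we defer to Appendix~\ref{sec:appendix}.

\begin{lemma}
\label{lem:layered}
Let $n \geq k \geq 3$. If $c$ is a decision of a layered panel, then $(k-2)\,\cost(c) \leq (5k-6)\,\cost(a)$ for every alternative $a$.
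\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
If $n \leq k^2$, we run \name. In this case,
\[
2k(3k-2) - 4(n+k-2) \;\geq\; 2k(3k-2) - 4(k^2+k-2) \;=\; 2(k-2)^2 \;\geq\; 0,
\]
so the factor in Theorem~\ref{thm:veto} is at most $\frac{5k-2}{k-2} - \frac{4}{k-2} = 5 + \frac{4}{k-2}$.

If $n > k^2$, we run \layered (Algorithm~\ref{alg:layered}).
It places the $k$ copies of each agent in $k$ different panels, so it is fair, and Lemma~\ref{lem:layered} bounds its distortion.
It remains to show that lines 1 and 4 can be carried out in polynomial time.

A maximum-weight matching of prescribed size can be found in polynomial time \cite{Edm65}.
Suppose that one of its pairs consists of two copies $u, u'$ of the same agent.
At most $k < hn$ pairs involve this agent, so some pair $\{v,w\}$ does not.
We replace the two pairs by $\{u,v\}$ and $\{u',w\}$.
By the triangle inequality, the total length does not decrease, and the number of offending pairs drops.
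Repeating this step implements line 1.

For line 4, say that an element of the current layer and a partial panel \emph{conflict} if they contain copies of the same agent.
An element involves at most two agents, each with $k-1$ other copies, so it conflicts with at most $2(k-1)$ panels.
A partial panel involves at most $k-1$ agents, so it conflicts with at most $(k-1)^2$ elements.
Hence any nonempty set of elements is compatible with at least $n - 2(k-1) \geq (k-1)^2$ panels, and any set of more than $(k-1)^2$ elements is compatible with all $n$ panels.
By Hall's theorem, there is a conflict-free perfect matching between the elements and the panels.
\end{proof}

\section{Ex-Ante Distortion and Proportionality via \name}
\label{sec:more}

Theorem~\ref{thm:veto} applies to every veto panel, so the last line of Algorithm~\ref{alg:veto} can be replaced by any fair lottery over veto panels.
We give two such lotteries.

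The veto panels are the bases of a transversal matroid on $N$, and by Lemma~\ref{lem:konig}, the vector $(k/n, \ldots, k/n)$ is a convex combination of bases.
We use the following result of Chekuri, Vondr\'ak and Zenklusen \cite{CVZ10}.
Given a convex combination $\mathbf{x}$ of the bases of a matroid, \emph{swap rounding} returns in polynomial time a random base $P$ that contains each element $u$ with probability $x_u$.
Moreover, for any weights $w_u \in [0,1]$ and any $\delta \in [0,1]$, the sum $w(P) = \sum_{u \in P} w_u$ satisfies
\[
\Pr\big[ w(P) \leq (1-\delta)\,\mathbb{E}[w(P)] \big] \;\leq\; \exp\big( -\delta^2\, \mathbb{E}[w(P)] / 2 \big).
\]

\begin{theorem}
\label{thm:exante}
For $k \geq 3$, drawing a veto panel by swap rounding is fair, has ex-post distortion at most $5+8/(k-2)$, and has ex-ante distortion at most $1 + 40\,(1+\sqrt{\ln m})/\sqrt{k}$.
\end{theorem}

\begin{proof}
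Only the last claim needs proof; like the ex-ante analysis in \cite{CMP24}, it rests on concentration and a union bound.
Let $a$ be optimal.
By Theorem~\ref{thm:veto}, the decision always costs at most $13\,\cost(a)$, so we may assume that $\cost(a) > 0$.
Fix $t \in (0,12]$ and an alternative $c$ with $\cost(c) \geq (1+t)\,\cost(a)$.
Let $D = d(a,c) > 0$, and put
\[
w_u = \frac{D + d(u,c) - d(u,a)}{2D} \in [0,1],
\qquad
\gamma = \frac{\cost(c) - \cost(a)}{nD} \leq 1.
\]
Since $nD \leq \cost(c) + \cost(a)$, we have $\gamma \geq t/(2+t) \geq t/14$.
The expectation of $w(P)$ is $k(1+\gamma)/2$, and $c$ can be a decision only if $w(P) \leq k/2$.
Taking $\delta = \gamma/(1+\gamma)$, this has probability at most $e^{-k\gamma^2/8} \leq e^{-kt^2/1568}$.
By a union bound, the ex-ante distortion exceeds 1 by at most
\[
\int_0^{12} \min\{1,\, m e^{-kt^2/1568}\} \, dt
\;\leq\; \sqrt{\frac{1568 \ln m}{k}} + \int_0^\infty e^{-ks^2/1568} \, ds
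\;\leq\; \frac{40\,(\sqrt{\ln m}+1)}{\sqrt{k}}. \qedhere
\]
\end{proof}

We turn to proportionality.
Let $d(u,P) = \min_{p \in P} d(u,p)$.
A panel $P$ is in the \emph{$\alpha$-core} if there is no set $S$ of at least $n/k$ agents and no agent $w$ such that $\alpha\, d(u,w) < d(u,P)$ for all $u \in S$.
The factor in the next theorem is the one that Ebadian and Micha \cite{EM24} obtained for \fgc.

\begin{theorem}
\label{thm:core}
For $k \geq 3$, there is a fair polynomial-time selection algorithm with ex-post distortion at most $5+8/(k-2)$ that only returns panels in the $\frac{3+\sqrt{17}}{2}$-core.
\end{theorem}

\begin{proof}
We build a second seat graph $G'$ in the manner of \fgc.
Each agent has $k$ tokens.
For $j = 1, \ldots, k$, take a ball of least radius that is centered at an agent and contains at least $n$ unused tokens.
Use $n$ of these tokens, and join seat $j$ to their owners, once per token.

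Every panel $P$ that fits $G'$ is in the required core, by the argument of \cite{EM24}, which we recall.
Suppose that $S$ and $w$ violate the $\alpha$-core condition, and let $v \in S$ maximize $r = d(v,w)$.
Consider the first ball from which a token of some $u \in S$ is used.
Before that step, $S$ held at least $n$ unused tokens within distance $r$ of $w$, so the ball has radius at most $r$.
It contains a member of $P$, so $d(u,P) \leq 2r$ and $d(v,P) \leq 3r + d(u,w)$.
Thus $\alpha\, d(u,w) < 2r$ and $\alpha r < 3r + d(u,w)$.
These give $\alpha < 3 + 2/\alpha$, that is, $\alpha < \frac{3+\sqrt{17}}{2}$.

Now form a network in which each seat of $G'$ supplies one unit and each seat of $G$ demands one unit.
Edges of $G'$ point toward the agents, edges of $G$ point away from them, and each agent has capacity 1.
Sending $1/n$ along every edge is a feasible flow that passes $k/n$ through each agent.
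By integrality of network flows, it can be written in polynomial time as a convex combination of integral flows.
The agents used by an integral flow form a panel that fits both $G$ and $G'$.
We draw one of these panels with its coefficient as probability, and apply Theorem~\ref{thm:veto}.
\end{proof}

\section{Conclusion and Future Work}
\label{sec:conclusion}

We have shown that the optimal ex-post distortion of fair sortition is $5+4/(k-2)$.
Since 5 is unavoidable even for unfair selection, equal chances cost only an additive $4/(k-2)$ in the worst case.
A veto process that uses nothing but rankings comes within another $4/(k-2)$ of the optimum.

\layered reads the distances, and we do not know whether this is necessary.
For algorithms that see only rankings, our results place the optimum between $5+4/(k-2)$ and $5+8/(k-2)$.
Our optimality statement is also a worst case over all population sizes; the best bound for a given pair $(n,k)$ remains open.

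Theorems~\ref{thm:exante} and~\ref{thm:core} use different lotteries.
A single lottery with both guarantees would follow from a way of sampling panels that fit two seat graphs while keeping sums concentrated.
It would also be useful to know which demographic quotas can be met by veto panels.

\appendix

\section{Proof of Lemma~\ref{lem:layered}}
\label{sec:appendix}

We bound the panel's cost for $c$ from below and its cost for $a$ from above, and then compare the two.
Statements about singles apply only when $k$ is odd.

\paragraph{Exchange inequalities.}
Let $\lambda$ be the length of a shortest pair.
Since $M$ has maximum length among matchings of its size, the following hold for distinct pairs $e = \{u,v\}$ and $f = \{u',v'\}$, and distinct singles $i$ and $i'$.
\begin{itemize}
\item[--] $d(u,u') + d(v,v') \leq \ell(e) + \ell(f)$, since the two pairs could be rematched.
\item[--] $d(i,u) \leq \ell(e)$ and $d(i,v) \leq \ell(e)$, since $i$ could replace either end of $e$.
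\item[--] $d(i,i') \leq \lambda$, since $\{i,i'\}$ could replace a shortest pair.
\item[--] $d(u,i) + d(v,i') \leq \ell(e) + \lambda$.
If $\ell(e) = \lambda$, this follows from the second item.
Otherwise, $\{u,i\}$ and $\{v,i'\}$ could replace $e$ and a shortest pair.
\end{itemize}

For an alternative $x$ and a pair $e = \{u,v\}$, write $d(e,x) = d(u,x) + d(v,x)$, and note that $d(e,x) \geq \ell(e)$.
For $1 \leq j \leq h$, let $\bar d_j(x)$ be the average of $d(e,x)$ over $e \in M_j$, and let $L_j$ be the average length in $M_j$.
Let $\bar d_0(x)$ be the average of $d(i,x)$ over the singles, or 0 if $k$ is even.
Each layer has $n$ elements and each agent has $k$ copies, so
\begin{equation}
\label{eq:total}
\sum_{j=0}^h \bar d_j(x) \;=\; \frac{k}{n}\,\cost(x).
\end{equation}
For every pair $e$, every single $i$, and every $1 \leq j \leq h$, the triangle inequality gives
\begin{align}
|d(e,x) - \bar d_j(x)| &\;\leq\; \ell(e) + L_j, \label{eq:pp} \\
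\bar d_j(x) &\;\leq\; 2\,d(i,x) + 2L_j, \label{eq:sp} \\
|d(i,x) - \bar d_0(x)| &\;\leq\; \lambda, \label{eq:ss} \\
|d(e,x) - 2\,\bar d_0(x)| &\;\leq\; \ell(e) + \lambda. \label{eq:ps}
\end{align}
These come from the four items above, in order.
We average the first two over the pairs of $M_j$, the third over the singles $i'$, and the fourth over all ordered choices of two distinct singles.
The terms $f = e$ and $i' = i$ satisfy the respective bounds trivially.

\paragraph{Distances to $c$.}
Let $\sigma = \cost(c)/n$.
Let $\Lambda = \sum_{j=1}^h L_j$ if $k$ is even, and $\Lambda = \sum_{j=1}^h L_j + \lambda/2$ if $k$ is odd.
By \eqref{eq:total}, \eqref{eq:pp} and \eqref{eq:ps}, every pair $e$ has $k\sigma \leq \frac{k}{2}\,(d(e,c) + \ell(e)) + \Lambda$.
By \eqref{eq:total}, \eqref{eq:sp} and \eqref{eq:ss}, every single $i$ has $k\sigma \leq k\,d(i,c) + 2\Lambda$. That is,
\begin{equation}
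\label{eq:toc}
d(e,c) \;\geq\; 2\sigma - \ell(e) - \frac{2\Lambda}{k},
\qquad
d(i,c) \;\geq\; \sigma - \frac{2\Lambda}{k}.
\end{equation}

\paragraph{Distances to $a$.}
Let $A_j = \bar d_j(a)$, $W = \sum_{j=1}^h A_j$, and $\mu = \min_{1 \leq j \leq h} A_j$.
For $j \geq 1$, we have $\lambda \leq L_j \leq A_j$. Hence $\lambda \leq \mu \leq W/h$ and $\sum_{j=1}^h L_j \leq W$.
We apply \eqref{eq:pp} to a layer attaining $\mu$, and also use \eqref{eq:ps} and \eqref{eq:ss}. For every pair $e$ and every single $i$, this gives
\begin{equation}
\label{eq:toa}
d(e,a) \leq \ell(e) + \tau,
\qquad
d(i,a) \leq A_0 + \mu,
\end{equation}
where $\tau = 2\mu$ if $k$ is even, and $\tau = \min\{2\mu,\, \mu + 2A_0\}$ if $k$ is odd.

\paragraph{Comparing the two.}
Let the panel consist of $e_j \in M_j$ for $1 \leq j \leq h$, together with a single $i$ if $k$ is odd.
Because the layers are sorted, $\ell(e_j) \leq L_{j-1} \leq A_{j-1}$ for $j \geq 2$, and so
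\begin{equation}
\label{eq:shift}
\sum_{j=2}^h \ell(e_j) \;\leq\; W - A_h \;\leq\; W - \mu.
\end{equation}
We now expand the inequality $\cost_P(c) \leq \cost_P(a)$.
On the left, we use $d(e_1,c) \geq \ell(e_1)$ for the first pair, and \eqref{eq:toc} for the other elements.
On the right, we use \eqref{eq:toa}.
The length $\ell(e_1)$, on which we have no bound, appears on both sides and cancels.

If $k$ is even, then $2(h-1) = k-2$ and $\Lambda \leq W$. With \eqref{eq:shift}, we obtain
\[
(k-2)\,\sigma
\;\leq\; 2(W-\mu) + 2h\mu + \Big(1-\frac{2}{k}\Big) W
\;=\; \Big(3-\frac{2}{k}\Big) W + (k-2)\,\mu
\;\leq\; \Big(5-\frac{6}{k}\Big) W,
\]
where the last step uses $\mu \leq 2W/k$.

If $k$ is odd, then $2(h-1)+1 = k-2$ and $\Lambda \leq W + \mu/2$. The term $2\Lambda/k$ now occurs $h = (k-1)/2$ times, and we obtain
\[
(k-2)\,\sigma
\;\leq\; 2(W-\mu) + h\tau + (A_0+\mu) + \Big(1-\frac{1}{k}\Big)\Big(W+\frac{\mu}{2}\Big).
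\]
The numbers $2 - 3/k$ and $h - 2 + 3/k$ are non-negative for odd $k \geq 3$, and they add up to $h$. Therefore
\[
h\tau \;\leq\; \Big(2-\frac{3}{k}\Big)(\mu+2A_0) + \Big(h-2+\frac{3}{k}\Big)\,2\mu.
\]
Substituting this, collecting terms, and using $h\mu \leq W$,
\[
(k-2)\,\sigma
\;\leq\; \Big(3-\frac{1}{k}\Big) W + \Big(2-\frac{5}{k}\Big) h\mu + \Big(5-\frac{6}{k}\Big) A_0
\;\leq\; \Big(5-\frac{6}{k}\Big)(W+A_0).
\]

In both cases, \eqref{eq:total} gives $W + A_0 = k\,\cost(a)/n$.
Hence $(k-2)\,\cost(c) \leq (5k-6)\,\cost(a)$. \hfill $\square$

\end{document}
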